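\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\TTT}{\mathsf{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bfseries\sffamily Autoequivalences of surfaces\\[0.5ex] with big anti-canonical bundle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
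\end{center}

\bigskip

\begin{quote}
\small\noindent
We give a short proof of Broomhead and Ploog's description of the derived autoequivalences of a
smooth projective surface with big anti-canonical bundle, such as a toric surface. A slope estimate
replaces the case analysis of Ishii and Uehara. It also removes the hypothesis that the $-2$-curves
form chains of type $A$.
\end{quote}

\bigskip

\noindent
This article is about the autoequivalences of the derived category of a smooth projective surface
with $-K_X$ big. Broomhead and Ploog \cite[Theorem~1]{BP} proved that standard equivalences and
spherical twists generate this group when the $-2$-curves form chains of type $A$. Under a further
condition on the Picard group, they wrote it as a semi-direct product. We derive both statements
from textbook facts, with no assumption on the $-2$-curves; see Theorem~\ref{thm:main}.

The difficult part of the proof in \cite{BP} is imported: it is the Key Proposition of Ishii and
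Uehara \cite{IU}. That proposition takes up most of a fifty-page paper, which decomposes the
cohomology sheaves of spherical objects into line bundles on subchains and then finds simplifying
twists case by case. The only other proof we know, Uehara's more general \cite[Theorem~1.3]{Ueh},
depends on it as well. We use no result from these three papers. We also do without Kawamata's
theorem on supports of Fourier--Mukai kernels, the Zariski decomposition and the contraction of
curves, all of which enter in \cite{BP}.

Instead we repeat a single move: given a complex, apply the inverse twist along the stable quotient
of least slope of its top cohomology sheaf. This is the phase reduction of Bapat, Deopurkar and
Licata \cite[\S3]{BDL}, written in terms of sheaves. They prove that it terminates for categories
of finite Dynkin type, where the phases are discrete, and leave the other cases open. Complexes
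supported on $-2$-curves form a category of affine type, in which the slopes might run off to
infinity. Related classifications, by other methods, are due to Hara and Wemyss \cite{HW} in finite
type and to Shimpi \cite{Shi} for complexes on one irreducible curve.

Our contribution is the proof that the procedure stops, Theorem~\ref{thm:brick}. We compare the top
cohomology sheaf with the lowest one \emph{whose support meets it}. A common point of the two
supports then bounds the slopes. Since the shape of the configuration plays no role, types $D$ and
$E$ are included, and so are surfaces of general type. Thus \cite[Conjecture~1.2]{Ueh} holds
whenever $K_X$ or $-K_X$ is big; to our knowledge this is new outside type $A$.

\section{Setup and Results}

\noindent
Throughout, $X$ is a smooth, connected, projective surface over an algebraically closed field $\kk$
of any characteristic, and \emph{$-K_X$ or $K_X$ is big}. Points are closed points. We write
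$\DDD(X)$ for the bounded derived category of coherent sheaves, $\kh^i(F)$ for cohomology sheaves,
and $\Hom^i(F,G):=\Hom(F,G[i])$. The group of exact $\kk$-linear autoequivalences, up to
isomorphism, is $\Aut(\DDD(X))$.

We call $F\in\DDD(X)$ a \emph{brick} if $\Hom(F,F)=\kk$ and $\Hom^i(F,F)=0$ for $i<0$. Skyscraper
sheaves $k(x)$ are bricks. So are \emph{spherical} objects, which are defined by
$\Hom^\bullet(S,S)=\kk\oplus\kk[-2]$ and $S\otimes\omega_X\cong S$, and which give rise to the twists
$\TTT_S\in\Aut(\DDD(X))$ of Seidel and Thomas \cite{ST}. Let $\Delta$ be the set of $-2$-curves,
i.e.\ of smooth rational curves $C\subset X$ with $C^2=-2$, and let $\kc$ be their union. As in
\cite{BP}, we consider three subgroups of $\Aut(\DDD(X))$:
\begin{align*}
 A(X)           &:= (\Pic(X)\rtimes\Aut(X))\times\IZ[1], && \text{the standard equivalences;}\\
 \Pic_\Delta(X) &:= \langle \ko_X(C) \mid C\in\Delta\rangle, && \text{acting by tensor product;}\\
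 B(X)           &:= \langle \TTT_S \mid S\in\DDD(X) \text{ spherical}\rangle.
\end{align*}

\begin{theorem}\label{thm:main}
The subgroup $B(X)$ is normal, and
\[ \Aut(\DDD(X))=B(X)\cdot A(X), \qquad B(X)\cap A(X)=\Pic_\Delta(X). \]
If moreover $\Pic(X)=\Pic_\Delta(X)\oplus P$ for an $\Aut(X)$-invariant subgroup $P$, then
\[ \Aut(\DDD(X)) = \bigl(B(X)\rtimes(P\rtimes\Aut(X))\bigr)\times\IZ[1]. \]
\end{theorem}

For $-K_X$ big and $\kc$ a disjoint union of chains of type $A$, this gives \cite[Theorem~1]{BP}.
The proof applies the next result to the images of skyscraper sheaves.

\begin{theorem}\label{thm:brick}
For every brick $F$ supported on $\kc$, there are spherical sheaves $S_1,\dots,S_n$ supported on
$\supp(F)$ such that $\TTT_{S_n}^{-1}\cdots\TTT_{S_1}^{-1}(F)$ is a shifted sheaf.
\end{theorem}

A few more lines yield explicit generators of $B(X)$. This supplement is not needed for
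Theorem~\ref{thm:main}; in type $A$ it is due to Ishii and Uehara \cite{IU}.

\begin{theorem}\label{thm:spherical}
The twists along the sheaves $\ko_C(i)$, for $C\in\Delta$ and $i\in\IZ$, generate $B(X)$. Every
spherical object lies in the $B(X)$-orbit of one of these sheaves.
\end{theorem}

Here are the general facts on $\DDD(X)$ that we use. For a torsion sheaf $G$, we denote by $[G]$ the
effective divisor $\sum m_C\,C$, where $m_C$ is the length of $G$ at the generic point of the curve
$C$.

\begin{itemize}
\item[(F1)] A point $x$ lies in $\supp(F)$ if and only if $\Hom^\bullet(F,k(x))\neq0$. Objects with
disjoint supports have no morphisms between them in any degree. A brick has connected support, and
if this is a point $x$, then the brick is a shift of $k(x)$ \cite[Lemmas~3.9 and~4.5]{Huy}.

\item[(F2)] Serre duality reads $\Hom^i(F,G)^*\cong\Hom^{2-i}(G,F\otimes\omega_X)$, and
autoequivalences commute with $-\otimes\omega_X$ \cite[Lemma~1.30]{Huy}. For torsion sheaves,
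Riemann--Roch reads $\chi(G,G'):=\sum_i(-1)^i\dim\Ext^i(G,G')=-[G].[G']$.

\item[(F3)] For spherical $S$, we have $\TTT_S(S)\cong S[-1]$ and
$\varphi\TTT_S\varphi^{-1}\cong\TTT_{\varphi(S)}$ for every autoequivalence $\varphi$. For every $F$
there is an exact triangle
\begin{equation}\label{eq:twist}
 \TTT_S^{-1}(F)\longrightarrow F\longrightarrow\Hom^\bullet(F,S)^*\otimes S
\end{equation}
whose second map is the canonical one; see \cite[\S2]{ST} and \cite[\S8]{Huy}.

\item[(F4)] An autoequivalence sending each $k(x)$ to some $k(y)$ lies in $\Pic(X)\rtimes\Aut(X)$
\cite[Theorem~5.14 and Corollary~5.23]{Huy}.
\end{itemize}

\noindent
Let $\psi$ be a product of twists and inverse twists along objects supported on a closed set $Y$.
Then \eqref{eq:twist} shows
\begin{equation}\label{eq:local}
 \psi(F)|_{X\setminus Y}\cong F|_{X\setminus Y}\ \text{ for all } F, \qquad
 \psi(k(x))\cong k(x)\ \text{ for all } x\notin Y.
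\end{equation}

\section{Stable and spherical sheaves}

\noindent
Bigness enters only through the following lemma, which collects well-known facts.

\begin{lemma}\label{lem:curves}
\leavevmode
\begin{itemize}
\item[(i)] The set $\Delta$ is finite and consists of all irreducible curves $C$ with $K_X.C=0$. The
intersection form on $\IZ^\Delta$ is even and negative definite.
\item[(ii)] If $F$ is a brick with $F\otimes\omega_X\cong F$, then $F$ is a shifted skyscraper sheaf
or $\supp(F)$ is a union of $-2$-curves. Spherical objects are supported on $\kc$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Kodaira's lemma, some non-zero multiple of $K_X$ is linearly equivalent to $H+E$ with $H$
ample and $E$ effective. If $K_X.C=0$, then $E.C<0$, so $C$ is a component of $E$ and $C^2<0$.
Adjunction now gives $C\in\Delta$. Conversely, it gives $K_X.C=0$ for $C\in\Delta$. So
$\Delta=\{C_1,\dots,C_r\}$ is finite, and $C_i$ has multiplicity $e_i>0$ in $E$. Put $E_i:=e_iC_i$
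and $E':=\sum E_i$. Then $E'.E_i\leq E.E_i<0$, and for $0\neq(x_i)\in\IR^r$,
\[ \Bigl(\sum_i x_iE_i\Bigr)^2=\sum_i x_i^2\,E'.E_i-\sum_{i<j}(x_i-x_j)^2\,E_i.E_j<0 . \]
The form is even because $C_i^2=-2$.

(ii) Let $C$ be an irreducible curve in the support of some $\kh^i(F)$. Pull this sheaf back to the
normalisation of $C$ and divide by its torsion. The result is a non-zero vector bundle which is
invariant under tensoring with $\omega_X$. Comparing degrees gives $K_X.C=0$. So the connected set
$\supp(F)$ contains no irreducible curves other than the finitely many $-2$-curves, and the first
claim follows from (F1). The second follows too, since $\chi(k(x),k(x))=0$ shows that $k(x)$ is not
spherical.
\end{proof}

For the rest of this section, all sheaves are supported on $\kc$. Fix real numbers $\beta_C$, for
$C\in\Delta$, which together with $1$ are linearly independent over $\IQ$. For a sheaf $G$ with
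$[G]=\sum m_C\,C$, put
\[ \ell(G):=\sum m_C, \qquad d(G):=\chi(G)+\sum m_C\beta_C . \]
The \emph{slope} of $G\neq0$ is $\mu(G):=d(G)/\ell(G)$, which is $+\infty$ if $G$ has finite support.
Let $\mu^+(G)$ be the largest slope of a non-zero subsheaf, and $\mu^-(G)$ the least slope of a
non-zero quotient. Both are attained: for subsheaves $G'\subset G$, there are finitely many
possibilities for $[G']$, and the integer $\chi(G')$ is at most $h^0(G)$. We set
$\mu^\pm(0):=\mp\infty$.

For $t\in\IR$, the function $d-t\ell$ is additive in short exact sequences and has the sign of
$\mu-t$. Hence the condition $\mu^-\geq t$ passes to quotients and extensions, and the condition
$\mu^+\leq t$ passes to subsheaves and extensions. By looking at the image of a map, we also see
\begin{equation}\label{eq:hom}
 \Hom(G,G')\neq0 \quad\Longrightarrow\quad \mu^-(G)\leq\mu^+(G').
\end{equation}
A sheaf $S$ of finite slope is \emph{stable} if all its non-zero proper quotients have larger slope;
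equivalently, all its non-zero proper subsheaves have smaller slope. For example, $\ko_C(i)$ is
stable. The generic choice of the $\beta_C$ serves to ensure part (ii) below, as in
\cite[\S4]{BDL}.

\begin{lemma}\label{lem:stable}
\leavevmode
\begin{itemize}
\item[(i)] Stable sheaves are spherical. A bounded interval contains only finitely many of their
slopes.
\item[(ii)] Stable sheaves of equal slope are isomorphic.
\item[(iii)] A sheaf $M$ with $t:=\mu^-(M)<\infty$ has a stable quotient $S$ of slope $t$. The
canonical map $M\to\Hom(M,S)^*\otimes S$ is surjective, and its kernel $K$ satisfies
$\mu^-(K)\geq t$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-zero map between stable sheaves of equal slope is an isomorphism, as one sees from the slope
of its image. In particular, $\Hom(S,S)=\kk$ for stable $S$.

(i) Lemma~\ref{lem:curves} gives $\chi(S,S)=-[S]^2\geq2$. Hence
$\Hom(S,S\otimes\omega_X)=\Ext^2(S,S)^*$ is non-zero. Tensoring with $\omega_X$ preserves slopes, and
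therefore stability, so $S\otimes\omega_X\cong S$. It follows that $\Ext^2(S,S)=\kk$, and then that
$\Ext^1(S,S)=0$ and $[S]^2=-2$. A definite lattice has finitely many vectors of square $-2$, and
$\chi(S)$ is an integer. This gives the claim on slopes.

(ii) If $\mu(S)=\mu(S')$, then $[S]/\ell(S)=[S']/\ell(S')$ by the choice of the $\beta_C$. Thus
$\chi(S,S')>0$, and one of $\Hom(S,S')$ and $\Hom(S',S)=\Ext^2(S,S')^*$ is non-zero.

(iii) Among the quotients of $M$ of slope $t$, one with maximal kernel is stable; call it $S$. Choose
a surjection $p\colon M\to S^n$ with $n$ as large as possible, and let $K$ be its kernel. For
$K'\subsetneq K$, the function $d-t\ell$ is non-negative on $M/K'$ and zero on $S^n$, hence
non-negative on $K/K'$. So $\mu^-(K)\geq t$. If some $f\colon M\to S$ were non-zero on $K$, then
$f(K)=S$ by stability, and $(p,f)\colon M\to S^{n+1}$ would be surjective. So every $f$ factors
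through $p$. Hence $\Hom(M,S)=\kk^n$ and $p$ is the canonical map.
\end{proof}

\section{Proof of Theorem \ref{thm:brick}}

\noindent
Let $F$ be a brick supported on $\kc$ which is not a shifted sheaf. We attach the following data
to it:
\begin{align*}
 b &:= \max\{j \mid \kh^j(F)\neq0\}, & M &:= \kh^b(F), \qquad Z:=\supp(M),\\
 a &:= \min\{j \mid \supp(\kh^j(F))\cap Z\neq\emptyset\}, & N &:= \Gamma_Z(\kh^a(F)).
\end{align*}
Here $\Gamma_Z$ takes the largest subsheaf supported on $Z$. We have $a<b$, since otherwise
$\supp(F)$ would be disconnected. The two numbers to watch are
\[ t:=\mu^-(M) \qquad\text{and}\qquad u:=\mu^+(N). \]
The proof has four steps. Steps 1 and 3 adapt the arguments of \cite[\S3]{BDL} to a neighbourhood
of $Z$, and Step 2 supplies the bound that forces termination.

\medskip
\noindent
\begin{tabular}{@{} p{0.1\textwidth} @{} p{0.9\textwidth} @{}}
Step 1: & Compute the morphisms of low degree from quotients of $M$ to $F$.\\
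Step 2: & Apply this to a skyscraper quotient, to get $t\leq u+1<\infty$.\\
Step 3: & Apply it to a stable quotient, to raise $t$ without raising $u$.\\
Step 4: & Conclude that Step 3 cannot be repeated forever.
\end{tabular}

\medskip
\noindent
\emph{Step 1.}
Let $G$ be a sheaf supported on $Z$. The support of the truncation $\tau_{<a}F$ misses $Z$, so
$\Hom^i(G,F)=\Hom^i(G,\tau_{\geq a}F)$ for all $i$. This group vanishes for $i<a$, and
\begin{equation}\label{eq:low}
 \Hom^a(G,F)=\Hom(G,N), \qquad \Ext^1(G,\kh^a(F))\hookrightarrow\Hom^{a+1}(G,F).
\end{equation}

We claim that every $f\colon M\to F[i]$ with $i\leq a+1$ is zero. Consider the triangle
\[ F[b]\xrightarrow{\ p\ } M\longrightarrow(\tau_{<b}F)[b+1]. \]
As $F$ is a brick and $i\leq b$, the map $fp$ is zero or invertible. It is not invertible, because
$F[b]$ is not a direct summand of a sheaf. So $f$ factors through $(\tau_{<b}F)[b+1]$, which lies in
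degrees $\leq-2$. But $(\tau_{\geq a}F)[i]$ lies in degrees $\geq-1$. Hence $f$ vanishes in
$\Hom^i(M,\tau_{\geq a}F)=\Hom^i(M,F)$, as claimed.

For any exact sequence of sheaves $0\to K\to M\to Q\to0$, the long exact sequence for
$\Hom^\bullet(-,F)$ now yields
\begin{equation}\label{eq:key}
 \Hom^i(Q,F)=0\ \text{ for } i\leq a, \qquad \Hom^{a+1}(Q,F)\cong\Hom(K,N).
\end{equation}

\medskip
\noindent
\emph{Step 2.}
Each $k(x)$ with $x\in Z$ is a quotient of $M$, so $\Hom(k(x),N)=0$ by \eqref{eq:low} and
\eqref{eq:key}. Thus $N$ has no non-zero subsheaf of finite support, and $u<\infty$.

Now take $x\in Z\cap\supp(\kh^a(F))$, and let $K_x$ be the kernel of a surjection $M\to k(x)$. By
(F2), we have $\chi(k(x),\kh^a(F))=0$ and
\[ \Ext^2(k(x),\kh^a(F))=\Hom(\kh^a(F),k(x))^*\neq0 . \]
Therefore $\Ext^1(k(x),\kh^a(F))\neq0$. By \eqref{eq:low} and \eqref{eq:key}, there is a non-zero map
$g\colon K_x\to N$. The quotient $M/\ker(g)$ is an extension of $k(x)$ by the image $I\subset N$ of
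$g$. Hence
\[ t\leq\mu(M/\ker(g))=\mu(I)+1/\ell(I)\leq u+1 . \]

\medskip
\noindent
\emph{Step 3.}
Since $t<\infty$, Lemma~\ref{lem:stable} provides a spherical, stable quotient $S$ of $M$ of slope
$t$, and an exact sequence
\begin{equation}\label{eq:top}
 0\to K\to M\to\Hom(M,S)^*\otimes S\to0 \qquad\text{with } \mu^-(K)\geq t.
\end{equation}
Put $F':=\TTT_S^{-1}(F)$, $M':=\kh^b(F')$ and $N':=\Gamma_Z(\kh^a(F'))$. We show:
\begin{itemize}
\item[(A)] $\kh^j(F')=0$ for $j>b$, the sheaf $M'$ is supported on $Z$, and $\mu^-(M')>t$;
\item[(B)] $\kh^j(F')\cong\kh^j(F)$ for $j<a$, and $\mu^+(N')\leq u$.
\end{itemize}
Set $W^j:=\Hom^{-j}(F,S)^*\cong\Hom^{j+2}(S,F)$. The first description gives $W^j=0$ for $j>b$ and
$W^b=\Hom(M,S)^*$. The second gives $W^j=0$ for $j\leq a-2$, by \eqref{eq:key}. From
\eqref{eq:twist} we obtain exact sequences
\[ \kh^{j-1}(F)\to W^{j-1}\otimes S\to\kh^j(F')\to\kh^j(F)\to W^j\otimes S . \]

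Together with \eqref{eq:top}, they show that $\kh^j(F')=0$ for $j>b$, and that
$W^{b-1}\otimes S\to M'\to K\to0$ is exact. So $M'$ is supported on $Z$ and $\mu^-(M')\geq t$. In
case of equality, $S$ would be a quotient of $M'$, by parts (ii) and (iii) of
Lemma~\ref{lem:stable}. However,
\[ \Hom(M',S)=\Hom^{-b}(F',S)=\Hom^{-b}(F,\TTT_S(S))=\Hom^{-b-1}(F,S)=0 . \]
This proves (A).

For $j<a$, the map $\kh^j(F)\to W^j\otimes S$ is zero because the supports are disjoint. Hence
$\kh^j(F')\cong\kh^j(F)$ for $j<a$. As $\Gamma_Z$ is left exact, we also get an exact sequence
\[ 0\to W^{a-1}\otimes S\to N'\to N . \]
If $W^{a-1}=0$, then (B) follows. Otherwise $\Hom^{a+1}(S,F)\neq0$, and \eqref{eq:key} applied to
\eqref{eq:top} gives $\Hom(K,N)\neq0$. Then $\mu^+(S)=t\leq\mu^-(K)\leq u$ by \eqref{eq:hom}, and
(B) follows again.

\medskip
\noindent
\emph{Step 4.}
The object $F'$ is a brick supported on $\supp(F)$. Unless it is a shifted sheaf, we can replace $F$
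by $F'$ and start again. Suppose that this goes on forever.

By (B), the lowest degree with non-zero cohomology never decreases. By (A), the top degree $b$ never
increases. So $b$ is eventually constant. From then on the closed set $Z$ can only shrink, by (A),
so it too is eventually constant. After that, $a$ never decreases, by (B), and since $a<b$ it becomes
constant as well.

Once $b$, $Z$ and $a$ are constant, the sheaves attached to $F'$ are $M'$ and $N'$. So each round
strictly increases $t$ and does not increase $u$. By Step 2, the values of $t$ form a bounded,
strictly increasing sequence of slopes of stable sheaves. This contradicts
Lemma~\ref{lem:stable}(i). \qed

\section{Proof of Theorem \ref{thm:main}}

\noindent
Normality of $B(X)$ follows from (F3). The remaining claims are proved in this order:

\medskip
\noindent
\begin{tabular}{@{} p{0.1\textwidth} @{} p{0.9\textwidth} @{}}
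Step 1: & Find in each coset of $B(X)$ an element taking points to shifted points.\\
Step 2: & Show that this element is standard.\\
Step 3: & Compute $B(X)\cap A(X)$ and deduce the decomposition.
\end{tabular}

\medskip
\noindent
The reduction to images of points is the strategy of \cite{IU} and \cite{BP}, and the group theory
at the end of Step 3 is that of \cite{BP}.

\medskip
\noindent
\emph{Step 1.}
For $\varphi\in\Aut(\DDD(X))$, call a point $x$ \emph{good} if $\varphi(k(x))\cong k(y)[n]$ for some
$y$ and $n$, and \emph{bad} otherwise. Let
\[ Y(\varphi):=\bigcup_{x\text{ bad}}\supp(\varphi(k(x))) . \]
Each $\varphi(k(x))$ is a brick invariant under $-\otimes\omega_X$. By Lemma~\ref{lem:curves},
$Y(\varphi)$ is therefore a union of some of the finitely many $-2$-curves. Distinct skyscraper
sheaves are orthogonal, so (F1) gives
\begin{equation}\label{eq:good}
 \varphi(k(x))\cong k(y)[n] \quad\Longrightarrow\quad y\notin Y(\varphi).
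\end{equation}

In a given coset of $B(X)$, choose $\varphi$ such that $Y:=Y(\varphi)$ is minimal. Suppose that there
is a bad point $x$. Theorem~\ref{thm:brick} gives a product $\psi$ of inverse twists along sheaves
supported on $Y$ such that $\psi\varphi(k(x))\cong G[n]$ for a sheaf $G$. By \eqref{eq:local}, $G$ is
supported on $Y$. We have
\[ -[G]^2=\chi(G,G)=\chi(k(x),k(x))=0 , \]
so $[G]=0$ by definiteness. Thus the brick $G$ is $k(y)$ for some $y\in Y$.

By \eqref{eq:local} and \eqref{eq:good}, points which are good for $\varphi$ remain good for
$\psi\varphi$. By \eqref{eq:local}, the images of the other points remain supported on $Y$. So
$Y(\psi\varphi)\subset Y$. But $y\notin Y(\psi\varphi)$ by \eqref{eq:good}, which contradicts
minimality. Hence all points are good for $\varphi$.

\medskip
\noindent
\emph{Step 2.}
Write $\varphi(k(x))\cong k(y_x)[n_x]$, and put $E:=\varphi^{-1}(\ko_X)$. Then
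$\Hom^\bullet(E,k(x))=\kk[n_x]$, so the minimal free resolution of the stalk $E_x$ is
$\ko_{X,x}[-n_x]$. The sets $\{x\mid n_x=n\}=\supp(\kh^n(E))$ thus partition $X$ into finitely many
closed subsets. As $X$ is connected, $n_x$ is constant, and (F4) gives $\varphi\in A(X)$. This proves
$\Aut(\DDD(X))=B(X)\cdot A(X)$.

\medskip
\noindent
\emph{Step 3.}
Spherical objects are supported on $\kc$, so \eqref{eq:local} holds for all $\psi\in B(X)$ with
$Y=\kc$. Suppose that such a $\psi$ is standard, say $\psi=L\otimes f_*(-)[n]$. Since it fixes $k(x)$
for all $x\notin\kc$, we get $n=0$ and $f=\mathrm{id}$. Moreover, $L=\psi(\ko_X)$ is trivial on
$X\setminus\kc$, so it comes from a divisor supported on $\kc$. Hence
\begin{equation}\label{eq:cap}
 B(X)\cap A(X)\subset\Pic_\Delta(X).
\end{equation}
Lemma~\ref{lem:linebundle} below gives the opposite inclusion.

Finally, let $P$ be an $\Aut(X)$-invariant complement of $\Pic_\Delta(X)$. Then
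$A':=(P\rtimes\Aut(X))\times\IZ[1]$ is a subgroup of $A(X)$ with $\Pic_\Delta(X)\cdot A'=A(X)$ and
$\Pic_\Delta(X)\cap A'=1$. It follows that $B(X)\cdot A'=\Aut(\DDD(X))$ and $B(X)\cap A'=1$. Since
$B(X)$ is normal and the shift is central, this is the asserted decomposition. \qed

\medskip
The relation we still need is due to Ishii and Uehara \cite[\S4]{IU}. We include a proof.

\begin{lemma}\label{lem:linebundle}
For $C\in\Delta$, the functor $\theta:=\TTT_{\ko_C}^{-1}\TTT_{\ko_C(-1)}^{-1}$ is isomorphic to
$-\otimes\ko_X(-C)$.
\end{lemma}

\begin{proof}
By (F2), we have $\Hom^\bullet(\ko_C(i-1),\ko_C(i))=\kk^2$, in degree $0$. So \eqref{eq:twist} and
the Euler sequence on $C\cong\IP^1$ give $\TTT_{\ko_C(i)}^{-1}(\ko_C(i-1))\cong\ko_C(i+1)[-1]$.
Combining this with $\TTT_S^{-1}(S)\cong S[1]$, we find
\[ \theta(\ko_C(-2))\cong\ko_C, \qquad \theta(\ko_C(-1))\cong\ko_C(1). \]
For $x\in C$, the sheaf $k(x)$ is the cone of a non-zero map $\ko_C(-2)\to\ko_C(-1)$. So
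$\theta(k(x))$ is the cone of a non-zero map $\ko_C\to\ko_C(1)$, hence a skyscraper sheaf. For
$x\notin C$, the sheaf $k(x)$ is fixed. By (F4) and \eqref{eq:cap}, $\theta$ is the tensor product
with the line bundle $\theta(\ko_X)$. Since $H^\bullet(\ko_C(-1))=0$ and $H^\bullet(\ko_C)=\kk$, the
triangle \eqref{eq:twist} gives $\theta(\ko_X)\cong\TTT_{\ko_C}^{-1}(\ko_X)\cong\ko_X(-C)$.
\end{proof}

\section{Examples and proof of Theorem \ref{thm:spherical}}

\begin{example}
On a smooth projective toric surface, $-K_X$ is the sum of the invariant prime divisors $D_i$. If
$H=\sum a_iD_i$ is ample, then $-mK_X-H$ is effective for large $m$. So $-K_X$ is big, as noted in
\cite{BP}, and Theorem~\ref{thm:main} applies. There is no need to inspect the $-2$-curves.
\end{example}

\begin{example}
Let $X$ be a weak del Pezzo surface of degree $1$ whose $-2$-curves form a configuration of type
$E_8$. This surface is not covered by \cite{BP} or \cite{Ueh}. The lattice $\Pic(X)$ has rank $9$,
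and so does its unimodular sublattice $\Pic_\Delta(X)\oplus\IZ\omega_X$. The two are therefore equal,
and we may take $P=\IZ\omega_X$. As $-\otimes\omega_X$ is central, we obtain
\[ \Aut(\DDD(X))=(B(X)\rtimes\Aut(X))\times\IZ\omega_X\times\IZ[1] . \]
\end{example}

In both examples, Theorem~\ref{thm:spherical} provides generators for the factor $B(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
Let $B_0$ be the group generated by the $\TTT_{\ko_C(i)}$. We first show, by induction on $\ell(G)$,
that every spherical sheaf $G$ lies in the $B_0$-orbit of some $\ko_C(i)$.

Since $[G]^2=-2$, some component $C$ of $[G]$ has $[G].C<0$. Modulo torsion, $G|_C$ is a non-zero
direct sum of line bundles. Let $S=\ko_C(i)$ be a summand of least degree. The canonical map
$G\to\Hom(G,S)^*\otimes S$ is the projection onto the summands of degree $i$, so it is surjective.
If there is a non-zero map $S\to G$, then the composite $G\twoheadrightarrow S\to G$ is non-zero,
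hence invertible, and $G\cong S$. Otherwise $\Ext^2(G,S)=0$, and \eqref{eq:twist} shows that
$G':=\TTT_S^{-1}(G)$ is again a sheaf. We have
\[ [G']=[G]-\chi(G,S)\,C=[G]+([G].C)\,C , \]
so $\ell(G')<\ell(G)$, which completes the induction.

By (F3), the twists along all spherical sheaves now lie in $B_0$. By Theorem~\ref{thm:brick}, any
spherical object is then in the $B_0$-orbit of a shift of some $\ko_C(i)$, and a power of
$\TTT_{\ko_C(i)}$ removes the shift. Applying (F3) once more gives $B(X)=B_0$.
\end{proof}

\end{document}
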